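\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\begin{document}

\title{Lift more Sylows!\\ A sequel to\\ ``Liftez les Sylows!''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an omega-stable group and $H$ a normal subgroup, definable or not. The Sylow $2$-subgroups of $G/H$ are the images of those of $G$ if and only if the $2$-elements lift. The same holds for any odd prime $p$, provided each infinite simple factor of the definable hull of $H$ is algebraic, or has no $p$-torsion, or has finite $2$-rank and finite $p$-rank. In a periodic group with the minimal condition on centralizers, Sylow $2$-subgroups lift from every quotient; this fails for every odd prime.\\[4pt]
{\sc R\'esum\'e.} On rel\`eve les sylows d'un quotient d'un groupe om\'ega-stable sans supposer le noyau d\'efinissable, d\`es que les $p$-\'el\'ements se rel\`event, sous une condition sur les facteurs simples lorsque $p$ est impair.
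\end{abstract}

\maketitle

In a finite group, Sylow subgroups pass to quotients, whatever the prime and whatever the kernel. Poizat and Wagner \cite{pw00} carried this over to $\omega$-stable groups under two restrictions: the kernel is definable, and the prime is $2$ unless the group is solvable-by-finite. We remove the first restriction, and replace the second by a condition on the simple factors of the kernel.

A \emph{$p$-subgroup} will mean a locally finite one, and a \emph{sylow} a maximal $p$-subgroup. We say that the sylows of $G/H$ \emph{lift} if they are exactly the images of the sylows of $G$. ``Definable'' allows parameters and imaginaries, and $d(X)$ is the smallest definable subgroup containing $X$. A \emph{simple factor} of a definable group $K$ is an infinite simple group $A/B$, with $A$, $B$ definable and $A$ subnormal in $K$. A group has \emph{finite $q$-rank} if its elementary abelian $q$-subgroups have bounded order. A simple factor is \emph{admissible} for $p$ if one of the following holds:
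\begin{enumerate}
\item[(a)] it has no element of order $p$;
\item[(b)] it has finite $2$-rank and finite $p$-rank;
\item[(c)] it has finite Morley rank and finite $p$-rank;
\item[(d)] as an abstract group, it is an algebraic group over an algebraically closed field.
\end{enumerate}

\begin{theorem}\label{A}
Let $G$ be an $\omega$-stable group, $H$ any normal subgroup, and $p$ a prime. If $p$ is odd, suppose that the simple factors of $d(H)$ are admissible. Then the sylows of $G/H$ lift if and only if every $p$-element of $G/H$ is the image of a $p$-element of $G$; this is always so when $H$ is definable. Moreover, the sylows of $d(H)$ are conjugate.
\end{theorem}

\begin{theorem}\label{B}
Let $G$ be a periodic group with the minimal condition on centralizers, and $H$ any normal subgroup. Then every $2$-group in $G/H$ is locally finite, and the $2$-sylows of $G/H$ lift. For each odd prime, lifting fails in some such group, with $G/H$ finite.
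\end{theorem}

The quotient $\mathbb Q/\mathbb Z$ shows that the condition on elements in Theorem~\ref{A} is not automatic. We know of no infinite simple $\omega$-stable group that fails (d), but we cannot dispense with admissibility; the last paragraph explains what doing so would involve. The small stable groups of \cite{pw00} are not treated here.

Conjugacy of the sylows was known for $p=2$ and for solvable groups \cite{pw93,accn}. For odd $p$, the closest result is that of Burdges and Cherlin \cite{bc}: conjugacy holds in groups of finite Morley rank with no infinite elementary abelian $p$-subgroup (see also \cite[\S2.2]{dj}). Lifting through definable kernels in those groups follows by the method of \cite{pw00}, and we claim no novelty for it. Their theorem rests on that of Borovik, Burdges and Cherlin \cite{bbc} on connected groups with finite sylows. We carry the genericity arguments of \cite{ch,bbc,bc} and the involution argument of \cite{bbc} over to infinite rank. Theorem~\ref{B} extends the periodic case of \cite{pw00} for $p=2$, with neither stability nor definability; it starts from Wagner's conjugacy theorem \cite{wa}.

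We use the following facts about $\omega$-stable groups; \cite{po} is a general reference.

\smallskip
(F1) Definable subgroups satisfy the descending chain condition, and $d(X)$ is abelian or solvable when $\langle X\rangle$ is. A definable abelian group is the sum of a divisible group and a group of bounded exponent. Hence, if $g$ normalizes a definable subgroup $N$ and is a $p$-element modulo $N$, then $d(g)\cap gN$ contains a $p$-element.

(F2) Under the minimal condition on centralizers, $p$-subgroups are nilpotent-by-finite \cite{br}. So they and their quotients are solvable, satisfy the normalizer condition, and have nontrivial centre when nontrivial. One with no infinite elementary abelian subgroup is a finite extension of a \emph{$p$-torus}, that is, of a divisible abelian $p$-group \cite{kw}.

(F3) If $p=2$, or if the group is solvable-by-finite, then subgroups consisting of $p$-elements are locally finite, the sylows are conjugate, and the sylows of definable quotients lift \cite{pw93,pw00}.

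(F4) Let $U$ be the Lascar rank \cite{bl}. For definable $L\le H$,
\[U(L)+U(H/L)\le U(H)\le U(L)\oplus U(H/L),\]
and $U(L)=U(H)$ only if the index is finite. Generic types are those of maximal rank. If $U(H)=\omega^\alpha n+\beta$ with $0<n<\omega$ and $\beta<\omega^\alpha$, then $H$ has a unique connected definable subgroup $H_1$ of rank $\omega^\alpha n$, and $U(H/H_1)<\omega^\alpha$. We call $H$ \emph{monomial} if $H=H_1$. A non-abelian group with no proper nontrivial definable normal subgroup is simple.

\smallskip
We first treat definable kernels, where lifting comes down to conjugacy. Call a definable group $H$ \emph{good} if the sylows are conjugate in every definable group $G$ in which $H$ is normal and $G/H$ is solvable-by-finite. By (F3), solvable-by-finite groups are good, and for $p=2$ all groups are.

\begin{lemma}\label{good}
Let $H$ be a good normal subgroup of a definable group $G$.
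\begin{enumerate}
\item[(i)] If the sylows of $G/H$ are conjugate, so are those of $G$.
\item[(ii)] The sylows of $G/H$ lift.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) After conjugation, two given sylows of $G$ have their images in one sylow $\Sigma$ of $G/H$. They are then sylows of the preimage of the solvable group $d(\Sigma)$, hence conjugate.

(ii) Let $S$ be a sylow of $G$. If its image $\bar S$ is not a sylow, then by (F2) some $p$-element $\bar x\notin\bar S$ normalizes $\bar S$. So $x$ normalizes $K=d(S)H$, whose sylows are conjugate, and some $y\in xK$ normalizes $S$. The group $B=d(S\langle y\rangle)$ is solvable and $S$ is a sylow of it. By (F3), $\bar S$ is a sylow of $\bar B$. But $\bar x\in\bar B$, a contradiction.

Conversely, let $\Sigma$ be a sylow of $G/H$. A sylow of the preimage of $d(\Sigma)$ maps onto a sylow of $d(\Sigma)$, which is conjugate to $\Sigma$ by (F3). So some $p$-subgroup of $G$ maps onto $\Sigma$, and so does any sylow containing it.
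\end{proof}

The next lemma is a form of Baudisch's decomposition \cite{ba}.

\begin{lemma}\label{series}
Let $H$ be a definable normal subgroup of $G$.
\begin{enumerate}
\item[(i)] If $H$ is monomial, then $H/Z(H)$ is centreless or has smaller rank than $H$.
\item[(ii)] $H$ has a finite series of definable subgroups, normal in $G$, in which each quotient is abelian or is a finite direct product of non-abelian simple definable groups permuted transitively by $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $H$ is monomial of rank $\omega^\alpha n$. By (F4), a quotient by a definable normal subgroup of rank at least $\omega^\alpha$ has smaller rank, and an element whose conjugacy class has rank less than $\omega^\alpha$ is central. Applying this to $Z(H)$ and to the elements of the second centre gives (i).

For (ii), use induction on $U(H)$. By (F4) and (i) we may assume that $H$ is monomial and centreless. Its nontrivial definable normal subgroups then have rank at least $\omega^\alpha$. Take a minimal one. Its $G$-conjugates generate the direct product $N$ of at most $n$ of them. If $N<H$, induction applies to $N$ and $H/N$. If $N=H$, the factors are definably simple and non-abelian, hence simple.
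\end{proof}

It remains to show that admissible factors are good. For Lemmas~\ref{toric}--\ref{colour} and Propositions~\ref{main} and \ref{rank} we work in a large saturated model. ``Generic'' means generic over a small model $M$ containing the relevant data. Call $H$ \emph{$p$-toric} if each connected definable section of $H$ with an element of order $p$ contains a nontrivial $p$-torus. This passes to definable sections. By (F1), a group without elements of order $p$ is $p$-toric.

Call $H$ \emph{$p$-clean} if no definable section of $H$ is an infinite elementary abelian $p$-group. A $p$-toric group is $p$-clean. A connected abelian $p$-clean group is $p$-divisible, so its $p$-torsion is a $p$-torus with finitely many elements of each order.

\begin{lemma}\label{toric}
If $T$ is a maximal $p$-torus of a $p$-toric group $C$, then $T$ is the set of $p$-elements of $L=C_C(T)^\circ$.
\end{lemma}

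\begin{proof}
The group $d(T)$ is connected and abelian, so it lies in $Z(L)$ and its $p$-torsion is $T$. If $L$ has another $p$-element, then $L/d(T)$ contains a Pr\"ufer $p$-group $R$. The preimage of $R$ is central-by-locally-cyclic, hence abelian, and its hull is connected. The $p$-torsion of this hull is a $p$-torus which contains $T$ and, by (F1), covers $R$. This contradicts maximality.
\end{proof}

We also need $p$-parts. Suppose $D=d(g)^\circ$ has no element of order $p$. Then $g$ is uniquely a commuting product $g_pm$, where $g_p$ is a $p$-element and $d(m)$ has no element of order $p$; both factors lie in $d(g)$. For existence, lift the $p$-part of $gD\in d(g)/D$ by (F1). For uniqueness, note that $d(m)^\circ=D$, since $g$ and $m$ have a common power, and that $k=|d(m):D|$ is prime to $p$ by (F1). Then $g_p^k=g^km^{-k}\in d(g)$, so $g_p$ is the unique $p$-element of $d(g)$ above the $p$-part of $gD$.

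\begin{lemma}\label{generic}
Let $H$ be a monomial normal subgroup of $G$, let $a\in G$ be a $p$-element, and let $T\le C_H(a)$ be a $p$-torus with finitely many elements of each order. Put $P=\langle a\rangle T$, and suppose that $T$ is the set of $p$-elements of $L=C_H(P)^\circ$. Then every generic element of $aH$ is $H$-conjugate to some $al$, with $l\in L$, such that the $p$-torsion of $d(al)$ is $P$.
\end{lemma}

\begin{proof}
Take $P\subseteq M$ and $l$ generic in $L$. Put $D=d(l)^\circ$ and $k=|d(l):D|$. For $t\in T$, the element $lt$ has the same type as $l$ and shares a power with it. Hence $d(lt)^\circ=D$ has index $k$ in $d(lt)$, and $t^k=(lt)^kl^{-k}\in D$. As $T$ is divisible, $T\le D$. By (F1), $k$ is then prime to $p$. Now $d(al)$ contains $D$, hence $a^k=(al)^kl^{-k}$, hence $P$. Since $P$ is the set of $p$-elements of $\langle a\rangle L$, it is the $p$-torsion of $d(al)$, and also of $d(P)$.

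Consequently $N=N_H(d(P))$ normalizes $P$. The elements of $P$ have finite orbits, so $N^\circ=L$. Let $h$ be generic in $H$ over $Ml$, and put $g=(al)^h\in aH$. The group $d(P)^h$ is the hull of the $p$-torsion of $d(g)$, so it is definable over $Mg$. Thus $Nh$ is definable over $Mg$, and the coset $b=Lh$ is algebraic over $Mg$. Lascar's inequality gives
\[U(g/M)\ge U(g/Mb)+U(b/M)\ge U(g/Mh)+U(b/M)=U(L)+U(H/L).\]
Write $U(H)=\omega^\alpha n$. By (F4), the coefficients of $\omega^\alpha$ in $U(L)$ and $U(H/L)$ add up to at least $n$, so $U(g/M)\ge\omega^\alpha n$. Thus $g$ is generic in $aH$. This coset has only one generic type, so the conclusion holds for all its generic elements.
\end{proof}

\begin{lemma}\label{colour}
Suppose that the sylows of $N_G(A)$ are conjugate for every nontrivial definable elementary abelian $p$-subgroup $A$ of $G$. Then two sylows of $G$ with nontrivial intersection are conjugate.
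\end{lemma}

\begin{proof}
Call a nontrivial $p$-subgroup \emph{mixed} if it lies in two non-conjugate sylows. Let $Q$ be the union of a chain of mixed subgroups, and choose $Q_0$ in the chain with $C_G(Q_0)=C_G(Q)$. If $S$ is a sylow containing $Q_0$, and $z\in Z(S)$ has order $p$, then both $S$ and $Q$ lie in $N_G(\langle z\rangle)$. So $Q$ lies in a conjugate of $S$. Hence $Q$ is mixed.

If the lemma fails, there is therefore a maximal mixed subgroup $Q$, contained in non-conjugate sylows $S_1$ and $S_2$. By (F2), the groups $R_i=N_{S_i}(Q)$ strictly contain $Q$, so they are not mixed. They normalize the hull $A$ of $\{z\in Z(Q):z^p=1\}$. Thus $R_1$ and a conjugate of $R_2$ lie in one sylow of $G$. That sylow is conjugate to both $S_1$ and $S_2$, a contradiction.
\end{proof}

\begin{proposition}\label{main}
A $p$-toric group is good, both in the saturated model and in any model over which it is defined.
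\end{proposition}

\begin{proof}
Let $H$ be $p$-toric and normal in $G$, with $G/H$ solvable-by-finite. We argue by induction on $U(H)$, and may assume $H$ connected and nontrivial. By Lemma~\ref{good}(i), applied to $H_1$ and then to $Z(H)$, and by Lemma~\ref{series}(i), we may assume $H$ monomial and centreless. Then $C_G(H)$ embeds in $G/H$, so it is good and we may factor it out. Now $C_G(H)=1$.

Let $A$ be a nontrivial definable elementary abelian $p$-subgroup. If $H$ normalized $A$, then $[H,A]$ would lie in the finite group $H\cap A$, and the connected group $H$ would centralize $A$. So $N_H(A)<H$, and by induction Lemma~\ref{colour} applies. Each nontrivial $p$-element thus has a \emph{colour}: the conjugacy class of the sylows containing it. We must show that there is at most one colour.

Let $a$, $a'$ be $p$-elements with $aH=a'H$, and let $T$, $T'$ be maximal $p$-tori of $C_H(a)$, $C_H(a')$. By Lemmas~\ref{toric} and \ref{generic}, applied to one generic element of $aH$,
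\begin{equation}\tag{$*$}
\langle a\rangle T\ \text{ and }\ \langle a'\rangle T'\ \text{ are $H$-conjugate.}
\end{equation}
So nontrivial $p$-elements in the same coset of $H$ have the same colour. Taking $a=a'=1$, we see that the maximal $p$-tori of $H$ are $H$-conjugate.

Suppose first that $H$ has an element of order $p$, and hence a maximal $p$-torus $T\ne1$. The group $N_G(T)=N_G(d(T))$ is definable, and $G=HN_G(T)$ by the Frattini argument. By (F1), the coset of any nontrivial $p$-element contains a nontrivial $p$-element $b$ normalizing $T$. As $\langle b\rangle T$ is a $p$-subgroup, every colour is that of the nontrivial elements of $T$.

Suppose now that $H$ has no element of order $p$. Then $(*)$ shows that $p$-elements in the same coset are $H$-conjugate. We may assume that a sylow $\Sigma$ of $G/H$ is nontrivial. Lift a nontrivial element of $Z(\Sigma)$ to a $p$-element $z$. By the Frattini argument, the image of $C_G(z)$ contains $\Sigma$. By (F3), any nontrivial $p$-element has a conjugate $a$ with $aH\in\Sigma$. By (F1), $aH$ contains a nontrivial $p$-element commuting with $z$. So every colour is that of $z$.

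Finally, let $G$ and $H$ be defined over a small model $M$, and let $S_1$, $S_2$ be sylows of $G(M)$. Their hulls in the saturated model are invariant over $M$, hence defined over $M$. By what we have proved, some definable solvable subgroup contains $d(S_1)$ and a conjugate of $d(S_2)$. Once its defining formula and derived length are fixed, this is a first-order statement over $M$. So it holds in $M$, and (F3) makes $S_1$ and $S_2$ conjugate in $G(M)$.
\end{proof}

\begin{proposition}\label{rank}
A definable group, simple or not, which satisfies {\rm(b)} or {\rm(c)} is $p$-toric.
\end{proposition}

\begin{proof}
Put $\pi=\{2,p\}$ in case (b). In case (c), put $\pi=\{p\}$ and consider only groups of finite Morley rank. Call a group \emph{clean} if it is $q$-clean for all $q\in\pi$. We show that clean groups are $q$-toric for $q\in\pi$, and then that our group is clean.

By (F2), the first assertion amounts to this: a connected clean group whose $q$-subgroups are finite has no element of order $q$. In finite Morley rank this is \cite[Theorem 3]{bbc}. In case (b), we treat $q=2$ before odd $q$, and take a counterexample $H$ of least rank.

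Proper connected definable subgroups of $H$ have no element of order $q$, so they are good for $q$. If $H_1<H$, then Lemma~\ref{good}(ii) makes $H/H_1$ a counterexample of smaller rank. So $H$ is monomial. Connected definable abelian subgroups of $H$ have finite divisible $q$-torsion, hence none, so $g_q$ is defined for all $g\in H$.

Suppose that all $q$-elements of $H$ are central. They form a finite group, which we take inside $M$. If $x\ne1$ is one of them and $g$ is generic, then $gx$ and $g$ have the same type, so $(gx)_q=g_q$. But $(gx)_q=g_qx$, a contradiction. Hence $H/Z(H)$ has an element of order $q$, and by Lemma~\ref{good}(ii) it is again a counterexample. By Lemma~\ref{series}(i) we may assume $Z(H)=1$.

For any $q$-element $a\ne1$, the group $C_H(a)^\circ$ is now proper, so it has no element of order $q$. Lemma~\ref{generic}, with $T=1$, shows that $g_q$ is conjugate to $a$ for generic $g$. Therefore all nontrivial $q$-elements are conjugate.

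Let $q=2$; here we follow \cite{bbc}. All $2$-subgroups are elementary abelian. Take a $2$-sylow $S$, which is finite, inside $M$. For involutions $i$, $j$, write $ij=km$ with $k=(ij)_2$, and let $s$ be the unique square root of $m$ in $d(m)$. As $i$ inverts $d(ij)$, it commutes with $k$, and
\[(ik)^s=is^2k=j.\]
Take $i\in M$ and $j=i^g$, with $g$ generic. If $k=1$, then $gs^{-1}\in C_H(i)$. An automorphism over $M$ sending $g$ to $ig$ fixes $j$ and $s$, so it sends $gs^{-1}$ to $igs^{-1}$. It also fixes each coset of $C_H(i)^\circ$ in $C_H(i)$. Thus $i\in C_H(i)^\circ$, which is false. So $k\ne1$.

Now let $i$, $j$ be the conjugates of an involution of $M$ by two independent generics. This pair is conjugate to one of the previous kind, so again $k\ne1$. Some automorphism over $M$ exchanges $i$ and $j$; it fixes $k=(ij)_2=(ji)_2$. By (F3), the commuting pair $(i,k)$ is conjugate to a pair in $S$. Applying the automorphism, $(j,k)$ is conjugate to the same pair. Hence $(i,k)$ is conjugate to $(j,k)$, and so to $(ik,k)$. A conjugating element acts on the four-group $\langle i,k\rangle$ with order $2$, and by (F1) some $2$-element acts in the same way. This gives a non-abelian $2$-subgroup, a contradiction.

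Let $q=p$ be odd. An element of order $p$ is conjugate to its inverse, so by (F1) $H$ has an involution. By the previous case $H$ is $2$-toric, so it has a maximal $2$-torus $T\ne1$. By Lemmas~\ref{toric} and \ref{generic} for the prime $2$, with $a=1$, a generic $g$ lies in a conjugate of $C_H(T)^\circ$. This group is proper and connected, so it has no element of order $p$. Yet $g_p\ne1$, a contradiction.

It remains to see that a group of finite $q$-rank for all $q\in\pi$ is clean. Otherwise, take a minimal definable subgroup $A$ with an infinite elementary abelian definable $q$-quotient $A/B$, for some $q\in\pi$. Then $B$ is clean, hence $q$-toric, hence good for $q$. By Lemma~\ref{good}(ii), some $q$-subgroup covers $A/B$. By (F2) that subgroup is divisible-by-finite, which is absurd.
\end{proof}

\begin{proposition}\label{adm}
A definable group whose simple factors are admissible is good.
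\end{proposition}

\begin{proof}
We may assume $p$ odd. By Lemmas~\ref{good}(i) and \ref{series}(ii), it suffices to treat a direct product $H$ of $k$ definably isomorphic admissible simple groups. Conditions (a), (b), (c) pass to $H$ and to elementary extensions, so in these cases Propositions~\ref{main} and \ref{rank} apply.

In case (d), $H\cong N^k$ for an adjoint simple algebraic group $N$ over an algebraically closed field $K$. Let $H$ be normal in $G$ with solvable-by-finite quotient; as before, we may assume $C_G(H)=1$. After conjugation, two given sylows of $G$ lie in the preimage $E$ of a sylow of $G/H$. It suffices to prove conjugacy in $E$.

By \cite[Theorem 30]{st}, $\operatorname{Out}(N)$ has a subgroup $\Gamma\times\operatorname{Aut}(K)$ of index at most $2$, where $\Gamma$ is the finite group of algebraic outer automorphisms. By the Artin--Schreier theorem, all elements of odd order of $\operatorname{Out}(N)$ lie in $\Gamma$. So the stabilizer in $E$ of a factor acts on it algebraically. In each $E$-orbit of factors, identify one with $N$ and transport this identification to the others by elements of $E$. Then $E$ acts algebraically on $N^k$. It is thus a linear algebraic group with identity component $H$, defined over the prime field, and we regard it as definable in the pure field $K$.

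If $\operatorname{char}K\ne p$, then $H$ now satisfies (c), and we are done. If $\operatorname{char}K=p$, every finite $p$-subgroup of $E$ normalizes a Borel subgroup of $H$. Indeed, for each order this is a first-order statement about $K$. Over $\bar{\mathbb F}_p$, the subgroup lies in some $E(\mathbb F_r)$ and permutes the $\mathbb F_r$-points of the flag variety, whose number is $1$ modulo $p$. By Noetherianity, every $p$-subgroup normalizes a Borel subgroup. All sylows are therefore conjugate into the normalizer of a fixed Borel subgroup, which is solvable-by-finite, and (F3) applies.
\end{proof}

With Lemma~\ref{good}(ii), this proves Theorem~\ref{A} for definable $H$, as well as its last assertion. Now let $H$ be arbitrary. Fix a series
\[1=G_0\le G_1\le\dots\le G_n=d(H)\]
as in Lemma~\ref{series}(ii). Its terms and quotients are good. Each non-abelian quotient $G_{i+1}/G_i$ is a minimal normal subgroup of $G/G_i$. We first recover a form of conjugacy inside non-definable normal subgroups.

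\begin{lemma}\label{normal}
Let $S$ be a sylow of $G$, and let $N\le d(H)$ be any normal subgroup of $G$. Every $p$-element $x$ of $N$ is $N$-conjugate to an element of $S$.
\end{lemma}

\begin{proof}
We conjugate $x$ into $SG_i$ by downward induction on $i$. Work modulo $G_i$, where $S$ is still a sylow by Lemma~\ref{good}(ii). Put $A=G_{i+1}/G_i$, and suppose $x\in sA$ with $s\in S$. The sylows of $d(S)A$ are conjugate, so $S\cap A$ is a sylow of $A$. Hence $\langle s\rangle(S\cap A)$ is a sylow of $\langle s\rangle A$. As $A$ is good, $x^b\in S$ for some $b\in A$.

If $A$ is non-abelian, then either $A\le N$, or $N$ centralizes $A$ and $x=x^b$. In both cases we are done. If $A$ is abelian, its $p$-torsion $A_p$ is a normal $p$-subgroup, so it lies in $S$. The group $V=A/A_p$ is uniquely $p$-divisible, so $V=C_V(x)[V,x]$. Write $b=cu$, where $c$ centralizes $x$ modulo $A_p$ and $u\in[A,x]\le N$. Then $x^u\in x^bA_p\subseteq S$.
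\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{A}]
The condition on $p$-elements is clearly necessary; assume it. Put $X_i=G/HG_i$ and $B_i=HG_{i+1}/HG_i$, so that $X_{i+1}=X_i/B_i$.

If $G_{i+1}/G_i$ is non-abelian, then $B_i=1$. For otherwise $H$ would centralize this minimal normal subgroup, and so would $d(H)$, which contains $G_{i+1}$. Thus each nontrivial $B_i$ is a $G$-equivariant quotient of the definable abelian group $G_{i+1}/G_i$. In particular $d(H)/H$ is solvable. By (F3), when $p=2$, every $2$-group in $G/H$ is therefore locally finite, so our convention on $p$-subgroups costs nothing there.

Each $p$-element of $X_{i+1}$ lifts to a $p$-element of $X_i$. Indeed, let $x\in X_i$ satisfy $x^k=b\in B_i$, with $k$ a power of $p$. By (F1), choose $m\ge1$ such that $B_i^m$ is divisible. Put $r=km$, and take $e\in B_i$ with $e^r=b^{-m}$. Then $(xe)^r=b^mu$, where $u=\prod_{j<r}e^{x^j}$. As $x$ centralizes $b$, we have $u^r=b^{-mr}$. So $xe$ has finite order, and its $p$-part is the desired lift. Descending to $X_0=G/H$, we conclude that every $p$-element of every $X_i$ lifts to a $p$-element of $G$.

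We now show, by downward induction on $i$, that the sylows of $X_i$ lift. The case $i=n$ is the definable one. For the inductive step, we may assume that $B=B_i$ is a quotient of the abelian group $A=G_{i+1}/G_i$. Let $B_p$ be its $p$-torsion, let $S$ be any sylow of $G$, and let $\bar S$ be the image of $S$ in $X_i$.

First, $B_p\le\bar S$. For an element of $B_p$ lifts to a $p$-element of $N=HG_{i+1}$, which is $N$-conjugate into $S$ by Lemma~\ref{normal}, and the image $B$ of $N$ is abelian.

Second, every $p$-subgroup $\Sigma$ of $\bar SB$ is conjugate into $\bar S$. The group $V=B/B_p$ is uniquely $p$-divisible, and $\bar SB/B_p=(\bar S/B_p)\ltimes V$. Let $P$ consist of the elements of $S$ whose image lies in $\Sigma B$. The image of $\Sigma$ in this semidirect product is given by a cocycle $P\to V$, and it suffices to prove $H^1(P,V)=0$. By (F1), choose a finite subgroup $F\le P$ with $C_A(F)=C_A(P)$. By averaging, $C_V(F)$ is the image of the norm map of $F$, hence is covered by $C_A(F)$. So $C_V(F)=C_V(P)$. On finite subgroups of $P$, cocycles are coboundaries. We may therefore assume that our cocycle vanishes on $F$. On any larger finite subgroup it is then the coboundary of an element of $C_V(F)=C_V(P)$, so it vanishes everywhere.

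By induction, a $p$-subgroup $\Sigma\ge\bar S$ of $X_i$ lies in $\bar SB$. Hence $\Sigma=\bar S(\Sigma\cap B)=\bar S$, and $\bar S$ is a sylow. Conversely, by induction any sylow of $X_i$ lies in $\bar SB$ for some $S$, and so is a conjugate of $\bar S$.
\end{proof}

In the periodic case there are no definable hulls to rely on, and a counting argument takes their place.

\begin{proof}[Proof of Theorem~\ref{B}]
By \cite{wa}, the maximal $2$-groups of a periodic group with the minimal condition on centralizers are locally finite and conjugate. This applies to every subgroup $K$ of $G$.

If $H\le K$ and $K/H$ is a locally finite $2$-group, then every sylow of $K$ covers $K/H$. The argument is familiar from the Sylow theory of locally finite groups (compare \cite{ha}). If $K/H$ is finite, its elements lift to $2$-elements, so it is the union of the conjugates of the image of one sylow, and hence equals that image. If $K/H$ is infinite, write it as the union of a well-ordered chain of subgroups $K_\beta/H$ of smaller cardinality, and choose an increasing chain of sylows of the $K_\beta$. By induction on the cardinality, their union covers $K/H$. By conjugacy, so does every sylow of $K$.

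It follows that, for every $K\ge H$, the sylows of $K/H$ lift to $K$ and are conjugate. It remains to prove that a countable $2$-group $X=K/H$ is locally finite. Its sylows are conjugate, so they can be listed as $\Sigma_1,\Sigma_2,\dots$, with repetitions allowed. They satisfy the normalizer condition by (F2). If there is only one, it is $X$. Suppose there are several, and call a finite subgroup \emph{shared} if it lies in two distinct sylows.

There are a shared subgroup $Q$ and an index $n$ such that all shared subgroups containing $Q$ lie in $\Sigma_n$. For otherwise, starting from the trivial group, we could build shared subgroups $Q_1\le Q_2\le\cdots$ with $Q_n\not\le\Sigma_n$, and their union would lie in no sylow.

Let $\Sigma\ne\Sigma_n$ be a sylow containing $Q$, and put $R=\Sigma\cap\Sigma_n$. Choose $x\in\Sigma_n\setminus R$ and $y\in\Sigma\setminus R$ which normalize $R$ and have their squares in $R$. The group $\langle R,x,y\rangle/R$ is periodic and generated by two involutions, hence finite. So $\langle R,x,y\rangle$ lies in a sylow $\Sigma'$. The finite group $\langle Q,y\rangle$ is not contained in $\Sigma_n$, so it is not shared, and $\Sigma'=\Sigma$. Then $x\in R$, a contradiction.

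Finally, let $p$ be odd, and let $G$ be the free Burnside group on two generators whose exponent is an odd multiple of $p$ greater than $665$. Its finite subgroups, and the centralizers of its nontrivial elements, are cyclic \cite{ad}. So $G$ has the minimal condition on centralizers and its sylows are cyclic, whereas it maps onto $(\mathbb Z/p\mathbb Z)^2$.
\end{proof}

We close with the case that Theorem~\ref{A} leaves open. For odd $p$, lifting through all definable kernels in all $\omega$-stable groups is equivalent to conjugacy of the sylows in all $\omega$-stable groups. One direction is Lemma~\ref{good}(ii). For the other, let $S_1$, $S_2$ be sylows of $K$. In the $\omega$-stable group $K\wr\mathbb Z/p\mathbb Z$, take a sylow $S$ containing the sylow $P=S_1\times S_2\times\dots\times S_2$ of the base group. If $S$ covers $\mathbb Z/p\mathbb Z$, then an element normalizing $P$ shifts the coordinates, so $S_1$ and $S_2$ are conjugate in $K$. To our knowledge this conjugacy problem is open even in finite Morley rank. By Theorem~\ref{A}, a counterexample would involve a non-algebraic simple $\omega$-stable group with an element of order $p$ and with infinite $2$-rank or infinite $p$-rank.

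\end{document}
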